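\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mv}{\rightsquigarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Tarski's alternative for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a semigroup with no left invariant mean must have a paradoxical decomposition, a question that goes back to Paterson. We prove that it must if the semigroup has an infinite homomorphic image in a group, or is right reversible, or satisfies the Klawe condition. For an arbitrary semigroup $S$ we show that the following are equivalent: (1) $S$ is left amenable; (2) no product $S\times\Z/k\Z$ is paradoxical; (3) a canonical C$^*$-algebra $\U_S$ has a tracial state; (4) no matrix algebra over $\U_S$ is properly infinite; and (5) $[1]\neq 0$ in $K_0(\U_S)$. Finally, we show that Tarski's alternative is false for actions of semigroups on sets, and that it can fail up to any prescribed multiplicity.
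\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tarski proved in \cite{T38} that a group either carries an invariant finitely additive probability measure or can be cut into finitely many pieces whose translates form two copies of the group. The alternative extends to pseudogroups and metric spaces (see \cite{CGH99}), and it can be read off from uniform Roe algebras (see \cite{RS12}). Ara, Lled\'o and Mart\'inez established it in \cite{ALM} for representations of inverse semigroups by partial bijections, together with characterizations in terms of traces, proper infiniteness and $K_0$. In all these settings the dynamics is injective where it is defined. This is what allows one to use a matching theorem of Hall or K\"onig.

Amenability, on the other hand, makes sense for every semigroup. Following Day \cite{D57}, a semigroup $S$ is \emph{(left) amenable} if it has a finitely additive probability measure $\mu$ with $\mu(s^{-1}A)=\mu(A)$ for all $s\in S$ and $A\subset S$, where $s^{-1}A=\{x\in S\mid sx\in A\}$. The corresponding notion of paradoxical decomposition is a partition $S=A_1\sqcup\dots\sqcup A_n\sqcup B_1\sqcup\dots\sqcup B_m$, together with elements $s_i,t_j\in S$, such that
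\[
 S=s_1^{-1}A_1\sqcup\dots\sqcup s_n^{-1}A_n=t_1^{-1}B_1\sqcup\dots\sqcup t_m^{-1}B_m .
\]
A paradoxical semigroup is not amenable. The question of a converse goes back to Paterson's monograph \cite{P88} (see the accounts in \cite{TR15} and \cite[Section~5]{Y16}).

The usual tools do not answer it. Left translations may have infinite fibers, so there is no locally finite graph in which to look for a matching. Neither the F\o lner condition nor the strong F\o lner condition characterizes amenability (see \cite{D57,K77,GK17}). Moreover, amenability is not determined by the group images of $S$ (see Example~\ref{ex:shift}). For reasons of this kind, the dichotomy in \cite{ALM} is restricted to inverse semigroups.

Recall that $S$ is \emph{right reversible} if $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$. It satisfies the \emph{Klawe condition} if $su=sv$ implies $ut=vt$ for some $t\in S$. Our main result is the following.

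\begin{thmintro}[cf., Theorems~\ref{thm:group} and~\ref{thm:right}, and Corollary~\ref{cor:klawe}]\label{thmA}
Let $S$ be a semigroup satisfying at least one of the following conditions:
\begin{enumerate}
\item[(a)] Some homomorphism from $S$ to a group has infinite image.
\item[(b)] $S$ is right reversible.
\item[(c)] $S$ satisfies the Klawe condition.
\end{enumerate}
Then $S$ is amenable if and only if it is not paradoxical.
\end{thmintro}

Condition (a) holds for every nontrivially graded semigroup, and for every semigroup with a finite presentation having more generators than relations. It places no bound on the fibers of left translations. Conditions (b) and (c) cover, among others, all commutative, inverse and left cancellative semigroups.

If one allows a finite stabilization, then no hypothesis is needed. Let $\U_S$ be the universal C$^*$-algebra generated by $\ell^\infty(S)$ and unitaries implementing the left translations (see Definition~\ref{def:U}). When $S$ is a group, its uniform Roe algebra is a quotient of $\U_S$.

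\begin{thmintro}[cf., Theorems~\ref{thm:stable} and~\ref{thm:cstar}]\label{thmB}
For every semigroup $S$ the following conditions are equivalent:
\begin{enumerate}
\item $S$ is amenable.
\item $S\times\Z/k\Z$ is not paradoxical for any $k\geq1$.
\item $\U_S$ has a tracial state.
\item $M_k(\U_S)$ is not properly infinite for any $k\geq1$.
\item $[1]\neq0$ in $K_0(\U_S)$.
\end{enumerate}
Under any of the hypotheses of Theorem~\ref{thmA}, it is enough to take $k=1$ in (2) and (4).
\end{thmintro}

For groups and inverse semigroups, the alternative holds for all actions on sets. We show that this is no longer so once injectivity is dropped. In the next statement $\Typ(X)$ is the type semigroup of the action (see Definition~\ref{def:typ}).

\begin{thmintro}[cf., Theorem~\ref{thm:action}]\label{thmC}
For every $q\geq1$ there is an action of a finitely generated free monoid on a countable set $X$ such that, in $\Typ(X)$,
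\[
 (q+2)[X]\leq(q+1)[X]\qquad\text{and}\qquad(q+1)[X]\not\leq q[X].
\]
In particular, $X$ has neither an invariant measure nor a paradoxical decomposition.
\end{thmintro}

Failures of Tarski's theorem are known for group actions when the pieces are required to be clopen (see \cite{AE14,BP26}), and there is a C$^*$-analogue in \cite{R03}. In Theorem~\ref{thmC} the pieces are arbitrary subsets.

The closest earlier work on Paterson's question uses configuration equations. The survey \cite[Section~5]{Y16} reports an extension of Tarski's alternative to semigroups by this method, and \cite{TR15} treats arbitrary families of self-maps. We do not use those statements. Theorem~\ref{thmC} shows that, for decompositions in the sense above, no argument that applies to arbitrary families of maps can prove the alternative.

Our results do not settle the question completely. Theorem~\ref{thmA} and Lemma~\ref{lem:notrev} leave open the semigroups that are left reversible, are not right reversible, fail the Klawe condition and have only finite group images. For these we obtain only Theorem~\ref{thmB}.

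The article is organized as follows. Section~\ref{sec:typ} introduces the type semigroup of an action by arbitrary maps. In Section~\ref{sec:rev} we show that, for left reversible semigroups, an inequality between types yields an exact decomposition. The proof combines a confluence argument, modeled on the one for graph monoids in \cite{AMP07}, with the fixed point proof of the Schr\"oder--Bernstein theorem. Section~\ref{sec:alt} proves the alternative. There the matching theorem is replaced by an almost invariant division of $S$, an idea borrowed from the comparison theory of $\mathcal Z$-stable C$^*$-algebras \cite{R04}. Section~\ref{sec:cstar} contains the C$^*$-algebraic characterizations, and Section~\ref{sec:action} the counterexample.

\medskip
\textbf{Conventions:} We write $\N=\{0,1,2,\dots\}$. A measure on a set is a finitely additive probability measure defined on all its subsets. Semigroups are discrete and of any cardinality. We assume that they have an identity $1$; Remark~\ref{rem:unit} explains why this is harmless. An action of $S$ on a nonempty set $X$ is by arbitrary maps, with $(st)x=s(tx)$ and $1x=x$. For $K\subset S$ and $A\subset X$ we put $K^{-1}A=\bigcup_{s\in K}s^{-1}A$.

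\section{Type semigroups}\label{sec:typ}

In this section we set up the monoid in which equidecompositions by preimages are recorded, and we dispose of the semigroups that are not left reversible.

Let $S$ act on $X$, and let $B(X)$ be the additive monoid of bounded functions $X\to\N$. For a function $f$ on $X$ and $s\in S$ put $(f\cdot s)(x)=f(sx)$. Then $(f\cdot s)\cdot t=f\cdot(st)$ and $1_A\cdot s=1_{s^{-1}A}$. We write $\one$ for the constant function $1$. Note that $\one\cdot s=\one$.

\begin{definition}\label{def:typ}
Let $S$ act on $X$.
\begin{enumerate}
\item The \emph{type semigroup} $\Typ(X)$ is the quotient of $B(X)$ by the congruence generated by the pairs $(f,f\cdot s)$, with $f\in B(X)$ and $s\in S$. We write $[f]$ for the class of $f$, and $[A]=[1_A]$ for $A\subset X$.
\item A measure $\mu$ on $X$ is \emph{invariant} if $\mu(s^{-1}A)=\mu(A)$ for all $s\in S$ and $A\subset X$.
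\item $X$ is \emph{paradoxical} if there are a partition $X=A_1\sqcup\dots\sqcup A_n\sqcup B_1\sqcup\dots\sqcup B_m$ and elements $s_i,t_j\in S$ such that $X=\bigsqcup_i s_i^{-1}A_i=\bigsqcup_j t_j^{-1}B_j$.
\end{enumerate}
When these notions are applied to $S$ itself, the action is by left multiplication.
\end{definition}

We use the algebraic preorder on commutative monoids: $\alpha\leq\beta$ means that $\alpha+\gamma=\beta$ for some $\gamma$. Thus $f\leq g$ implies $[f]\leq[g]$. If $X$ is paradoxical, then $2[X]=[X]$.

We will need the following theorem of Tarski (see \cite{T38} or \cite[Chapter~11]{TW16}).

\begin{theorem}\label{thm:tarski}
Let $\varepsilon$ be an element of a commutative monoid $M$. There is a monoid homomorphism $\nu\colon M\to[0,\infty]$ with $\nu(\varepsilon)=1$ if and only if $(n+1)\varepsilon\not\leq n\varepsilon$ for all $n\in\N$.
\end{theorem}

\begin{corollary}\label{cor:tarski}
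An action of $S$ on $X$ has no invariant measure if and only if there is $q\geq1$ such that $p[X]\leq q[X]$ for all $p\in\N$.
\end{corollary}
\begin{proof}
Integration against an invariant measure defines a homomorphism $\nu\colon\Typ(X)\to[0,\infty]$ with $\nu([X])=1$. Conversely, any such $\nu$ gives the invariant measure $A\mapsto\nu([A])$. By Theorem~\ref{thm:tarski}, there is no invariant measure if and only if $(q+1)[X]\leq q[X]$ for some $q$, which we may take to be positive. Iterating this inequality gives the statement.
\end{proof}

The problem is to pass from $q$ to $1$, and then from an inequality to a partition. There is one case in which this is immediate. Recall that $S$ is \emph{left reversible} if $aS\cap bS\neq\emptyset$ for all $a,b\in S$.

\begin{lemma}\label{lem:notrev}
If $S$ is not left reversible, then it is paradoxical.
\end{lemma}
\begin{proof}
Choose $a,b$ with $aS\cap bS=\emptyset$, and put $A=aS$ and $B=S\setminus aS$. Then $a^{-1}A=b^{-1}B=S$.
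\end{proof}

\begin{remark}\label{rem:unit}
Let $S^1$ be obtained by adjoining an identity to a semigroup $S$. Then $S$ is amenable if and only if $S^1$ is (see \cite[Section~3]{ALM}), and conditions (a) and (b) of Theorem~\ref{thmA} pass to $S^1$. For (c), if $S$ satisfies the Klawe condition and $su=sv$ in $S^1$, then $s(uc)=s(vc)$ for any $c\in S$, and hence $uct=vct$ for some $t\in S$.

If $S^1$ is paradoxical, then so is $S$: fix $c\in S$, replace $s_i$ and $t_j$ by $s_ic$ and $t_jc$, and intersect the pieces with $S$. The same argument applies to $S^1\times\Z/k\Z$. For $S$ without identity, we understand $\U_S$ to mean $\U_{S^1}$.
\end{remark}

\section{Left reversible semigroups}\label{sec:rev}

The aim of this section is to turn relations in the type semigroup into actual decompositions. The difficulty is that a subset of $s^{-1}A$ need not be a preimage under $s$, so equidecompositions cannot be restricted or composed in the usual way.

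Throughout the section $S$ is left reversible and acts on a set $X$. We use two standard consequences of left reversibility.

\begin{lemma}\label{lem:ore}
Let $K\subset S$ be finite and let $m\in S$. Then:
\begin{enumerate}
\item[(i)] $\bigcap_{s\in K}sS\neq\emptyset$.
\item[(ii)] There is $e\in S$ such that $Ke\subset mS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by induction. For (ii), write $K=\{v_1,\dots,v_n\}$ and choose successively $e_1,\dots,e_n$ with $v_je_1\cdots e_j\in mS$. Then $e=e_1\cdots e_n$ works.
\end{proof}

\subsection{Piecewise preimages}

\begin{definition}
For $f,g\in B(X)$ we write $f\to g$ if there are finitely many $f_i\in B(X)$ and $s_i\in S$ such that
\[
 f=\sum_i f_i\qquad\text{and}\qquad g=\sum_i f_i\cdot s_i .
\]
We write $f\mv g$ if there is a finite chain $f\to\dots\to g$.
\end{definition}

Both relations are reflexive and compatible with addition, and $f\mv g$ implies $[f]=[g]$. The first lemma shows that a chain can be restricted to smaller functions in a monotone way.

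\begin{lemma}\label{lem:mono}
Suppose that $f\mv g$. Then there are a finite set $K\subset S$ and a map
\[
 P\colon\{h\in B(X)\mid h\leq f\}\longrightarrow B(X)
\]
with the following properties:
\begin{enumerate}
\item[(i)] $P$ is order preserving and $P(f)=g$.
\item[(ii)] $h\mv P(h)$ and $f-h\mv g-P(h)$.
\item[(iii)] If $h$ vanishes outside a set $C$, then $P(h)$ vanishes outside $K^{-1}C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $f=\sum_{i=1}^nf_i$ and $g=\sum_{i=1}^nf_i\cdot s_i$. For $h\leq f$ put
\[
 h_i=\min(h,f_1+\dots+f_i)-\min(h,f_1+\dots+f_{i-1}).
\]
Then $0\leq h_i\leq f_i$ and $\sum_ih_i=h$, and each $h_i$ is a nondecreasing function of $h$. Hence $P(h)=\sum_ih_i\cdot s_i$ and $K=\{s_1,\dots,s_n\}$ have the required properties. For a longer chain, compose the maps associated with its steps and take the product of the corresponding finite sets.
\end{proof}

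Next we show that a chain of any length can be undone in a single step, up to one global preimage.

\begin{lemma}\label{lem:reverse}
If $f\mv g$, then $g\to f\cdot m$ for some $m\in S$.
\end{lemma}
\begin{proof}
We argue by induction on the length of the chain, the case $g=f$ being trivial. Suppose that $f'\to g$ and that $f'\to f\cdot m'$. Write
\[
 f'=\sum_i a_i=\sum_j b_j,\qquad g=\sum_i a_i\cdot s_i,\qquad f\cdot m'=\sum_j b_j\cdot v_j .
\]
Working at each point separately, choose $r_{ij}\in B(X)$ with $\sum_jr_{ij}=a_i$ and $\sum_ir_{ij}=b_j$. By Lemma~\ref{lem:ore} there is $e\in S$ such that $v_je\in s_iS$ for all $i$ and $j$, say $v_je=s_iu_{ij}$. Then
\[
 g=\sum_{i,j}r_{ij}\cdot s_i\ \to\ \sum_{i,j}r_{ij}\cdot(s_iu_{ij})=\sum_jb_j\cdot(v_je)=f\cdot(m'e).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:confluence}
Let $f,g\in B(X)$. Then $[f]=[g]$ if and only if $f\mv g\cdot m$ for some $m\in S$.
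\end{proposition}
\begin{proof}
Write $f\approx g$ for the second condition. It implies $[f]=[g]$, it is reflexive, and $f\approx f\cdot s$ for all $s$. So it is enough to show that $\approx$ is a congruence.

If $f\mv g\cdot m$, then Lemma~\ref{lem:reverse} gives $g\to g\cdot m\to f\cdot m'$ for some $m'$. Hence $\approx$ is symmetric. If also $f'\mv g'\cdot n$, choose $l\in mS\cap nS$. Then $f+f'\mv(g+g')\cdot l$, so $\approx$ is compatible with addition.

For transitivity, we first claim that if $g\to g'$ and $m\in S$, then $g\cdot m\to g'\cdot e$ for some $e\in S$. Indeed, write $g=\sum_jg_j$ and $g'=\sum_jg_j\cdot v_j$, and use Lemma~\ref{lem:ore}(ii) to find $e$ and $u_j$ with $v_je=mu_j$. Then
\[
 g\cdot m=\sum_jg_j\cdot m\ \to\ \sum_jg_j\cdot(mu_j)=g'\cdot e .
\]
Now suppose that $f\mv g\cdot m$ and $g\mv h\cdot n$. Applying the claim along the second chain gives $g\cdot m\mv h\cdot(ne)$ for some $e$. Therefore $f\approx h$.
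\end{proof}

\subsection{From inequalities to decompositions}

\begin{theorem}\label{thm:exact}
Let $S$ be a left reversible semigroup acting on $X$, and let $p>q\geq1$ be integers with $p[X]\leq q[X]$. Then $p\one\mv q\one$, and in particular $p[X]=q[X]$. If $2[X]\leq[X]$, then $X$ is paradoxical.
\end{theorem}
\begin{proof}
There is $r\in B(X)$ with $[p\one+r]=[q\one]$. Constant functions are fixed by $S$, so Proposition~\ref{prop:confluence} gives $p\one+r\mv q\one$. Let $P$ be the map provided by Lemma~\ref{lem:mono} for this chain. It takes values below $q\one$, and hence
\[
 h\longmapsto(p-q)\one+P(h)
\]
is an order preserving map of the complete lattice $\{0,\dots,p\}^X$ into itself. By the Knaster--Tarski theorem \cite{T55} it has a fixed point $h$. For this $h$ we obtain
\[
 p\one=h+(p\one-h)\ \mv\ P(h)+p\one-h=q\one .
\]

Now let $p=2$ and $q=1$. Apply Lemma~\ref{lem:mono}(ii) to the chain $2\cdot\one\mv\one$ and the function $\one$. This gives $\one\mv g_1$ and $\one\mv g_2$ with $g_1+g_2=\one$. By Lemma~\ref{lem:reverse} we have $g_1\to\one$ and $g_2\to\one$. Thus there are $a_i,b_j\in B(X)$ and $s_i,t_j\in S$ such that
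\[
 \sum_ia_i+\sum_jb_j=\one,\qquad\sum_ia_i\cdot s_i=\one,\qquad\sum_jb_j\cdot t_j=\one .
\]
The first equation says that the $a_i$ and $b_j$ are the characteristic functions of the pieces of a partition of $X$. The other two say that this partition is paradoxical.
\end{proof}

Together with Lemma~\ref{lem:notrev}, this gives a criterion valid for all semigroups.

\begin{corollary}\label{cor:criterion}
A semigroup $S$ is paradoxical if and only if $2[S]\leq[S]$ in $\Typ(S)$.
\end{corollary}

\section{The alternative}\label{sec:alt}

We now consider the action of $S$ on itself. We first prove the stable form of the alternative, and then remove the stabilization.

\subsection{Arbitrary semigroups}

\begin{theorem}\label{thm:stable}
For a semigroup $S$ the following conditions are equivalent:
\begin{enumerate}
\item $S$ is not amenable.
\item $(q+1)[S]=q[S]$ in $\Typ(S)$ for some $q\geq1$.
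\item $S\times\Z/k\Z$ is paradoxical for all sufficiently large $k$.
\item $S\times\Z/k\Z$ is paradoxical for some $k\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). If $S$ is left reversible, use Corollary~\ref{cor:tarski} and Theorem~\ref{thm:exact}. Otherwise use Lemma~\ref{lem:notrev}.

(2) $\Rightarrow$ (3). Let $T=S\times\Z/k\Z$ with $k\geq q$. Regard a function on $S$ as a function on $T$ supported in $S\times\{0\}$. This identification intertwines the actions of $s$ and $(s,0)$, so it induces a homomorphism $\Typ(S)\to\Typ(T)$. Since $[T]=k[S\times\{0\}]$ and $2k[S]=k[S]$, we get $2[T]=[T]$. Now apply Corollary~\ref{cor:criterion}.

The implication (3) $\Rightarrow$ (4) is trivial. For (4) $\Rightarrow$ (1), note that the product of an invariant measure on $S$ with the uniform measure on $\Z/k\Z$ is invariant.
\end{proof}

The next lemma localizes the inequality of Corollary~\ref{cor:tarski}. It is important that $q$ does not depend on $p$ or on the set $C$.

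\begin{lemma}\label{lem:local}
Let $S$ be left reversible and not amenable. There is $q\geq1$ with the following property. For every $p>q$ there is a finite nonempty set $K\subset S$ such that
\[
 p[C]\leq q[K^{-1}C]\qquad\text{and}\qquad p[h]\leq q\Big[\max_{w\in K}h\cdot w\Big]
\]
for all $C\subset S$ and all $h\in B(S)$.
\end{lemma}
\begin{proof}
Let $q$ be as in Corollary~\ref{cor:tarski}. By Theorem~\ref{thm:exact} we have $p\one\mv q\one$. Let $K$ and $P$ be given by Lemma~\ref{lem:mono}. Then $p1_C\mv P(p1_C)\leq q1_{K^{-1}C}$, which is the first inequality. For the second, put $C_j=\{x\mid h(x)\geq j\}$ and note that
\[
 h=\sum_{j\geq1}1_{C_j}\qquad\text{and}\qquad\max_{w\in K}h\cdot w=\sum_{j\geq1}1_{K^{-1}C_j},
\]
where both sums are finite.
\end{proof}

To obtain a paradox we will divide $S$ into many parts of nearly equal type, in such a way that applying $K^{-1}$ enlarges a part by a bounded factor only.

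\subsection{Semigroups with an infinite group image}

\begin{lemma}\label{lem:divide}
Let $G$ be an infinite group and let $M\geq1$. There is $Z\subset G$ such that $M[Z]\leq[G]\leq2M[Z]$ in $\Typ(G)$.
\end{lemma}
\begin{proof}
Choose $D\subset G$ with $1\in D$ and $|D|=M$, and put $E=D^{-1}D$. Let $Y\subset G$ be maximal such that the sets $Dy$, $y\in Y$, are pairwise disjoint. By maximality $G=EY$. Hence there is a partition $G=\bigsqcup_{y\in Y}C_y$ with $Dy\subset C_y\subset Ey$.

Cut each $C_y$ into blocks with at least $M$ and at most $2M$ elements, and enumerate every block. Let $Z_j$ be the set of all $j$-th elements of blocks, and put $Z=Z_1$. Sending an element of $Z_j$ to the first element of its block defines an injection $Z_j\to Z$, which is a bijection if $j\leq M$. This map is piecewise a left translation by elements of the finite set $EE^{-1}$. Thus $[Z_j]\leq[Z]$, with equality if $j\leq M$. Since $G=Z_1\sqcup\dots\sqcup Z_{2M}$, the lemma follows.
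\end{proof}

\begin{theorem}\label{thm:group}
Let $S$ be a non-amenable semigroup admitting a homomorphism $\pi\colon S\to G$ to a group with $\pi(S)$ infinite. Then $S$ is paradoxical.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:notrev} we may assume that $S$ is left reversible. We may also assume that $\pi(S)$ generates $G$.

For $f\in B(G)$ put $\langle f\rangle=[f\circ\pi]\in\Typ(S)$, and write $\langle A\rangle=\langle1_A\rangle$. The elements $g\in G$ such that $\langle f\cdot g\rangle=\langle f\rangle$ for all $f$ form a subgroup. This subgroup contains $\pi(S)$, because $(f\cdot\pi(s))\circ\pi=(f\circ\pi)\cdot s$. Hence $[f]\mapsto\langle f\rangle$ is a well defined homomorphism $\Typ(G)\to\Typ(S)$, and it sends $[G]$ to $[S]$. By Corollary~\ref{cor:criterion}, it is enough to prove that $2[S]\leq[S]$.

If $G$ is not amenable, then $2[G]\leq[G]$ by Tarski's theorem for groups, and we are done.

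Suppose that $G$ is amenable. Let $q$ be as in Lemma~\ref{lem:local}, let $K$ correspond to $p=8q$, and put $L=\pi(K)$. By F\o lner's theorem \cite{F55} there is a finite nonempty set $F\subset G$ with $|L^{-1}F|\leq2|F|$. Put $M=2q|F|$, and let $Z$ be given by Lemma~\ref{lem:divide}. Consider the functions
\[
 h=\sum_{g\in F}1_{gZ}\qquad\text{and}\qquad h'=\sum_{g\in L^{-1}F}1_{gZ}.
\]
We have $\langle h\rangle=|F|\langle Z\rangle$ and $\langle h'\rangle\leq2|F|\langle Z\rangle$. Moreover, $h\cdot l\leq h'$ for all $l\in L$. Applying Lemma~\ref{lem:local} to $h\circ\pi$ we obtain
\[
 4M\langle Z\rangle=8q\langle h\rangle\leq q\langle h'\rangle\leq M\langle Z\rangle .
\]
Therefore $2[S]\leq4M\langle Z\rangle\leq M\langle Z\rangle\leq[S]$.
\end{proof}

\begin{corollary}
An arbitrary semigroup $S$ is amenable if and only if $S\times\N$ is not paradoxical.
\end{corollary}
\begin{proof}
The semigroup $S\times\N$ has infinite image in $\Z$, and it is amenable if and only if $S$ is (see \cite{D57}).
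\end{proof}

The second case in the proof of Theorem~\ref{thm:group} does occur, even when all group images are cyclic.

\begin{example}\label{ex:shift}
Let $U=\bigoplus_{i\in\N}\mathbb F_2$ be a direct sum of free groups of rank two, and let $\varphi(u_0,u_1,\dots)=(u_1,u_2,\dots)$. Let $S=U\rtimes_\varphi\N$, with product $(u,i)(v,j)=(u\varphi^i(v),i+j)$. Since $\varphi$ is onto, $S$ is left reversible. It is not amenable, because $U$ acts freely on it. For every $u\in U$ and all large $i$ we have $(1,i)(u,0)=(1,i)$. Hence every homomorphism from $S$ to a group factors through $\N$.
\end{example}

\subsection{Right reversible semigroups}

Let $S$ be left reversible, and write $u\cong v$ if $ub=vb$ for some $b\in S$. This is a congruence and $S/{\cong}$ is right cancellative (see \cite[Proposition~1.24]{P88}). We will also use Ore's theorem, which says that a cancellative left reversible semigroup embeds in a group (see \cite[Section~1.10]{CP61}). The following fact is a special case of \cite[Proposition~1.25]{P88}; we include its short proof.

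\begin{lemma}\label{lem:finite}
If $S$ is left reversible and $S/{\cong}$ is a finite group, then $S$ is amenable.
\end{lemma}
\begin{proof}
Let $R$ be a set of representatives for $\cong$, and let $K\subset S$ be finite. By Lemma~\ref{lem:ore}(i) there is $b$ such that $ub=vb$ whenever $u,v\in R\cup KR$ and $u\cong v$. Every element of $K$ then permutes the finite set $Rb$, so the uniform measure on $Rb$ is invariant under $K$. Any cluster point of these measures, as $K$ increases, is invariant.
\end{proof}

\begin{corollary}\label{cor:klawe}
A non-amenable semigroup satisfying the Klawe condition is paradoxical.
\end{corollary}
\begin{proof}
We may assume that $S$ is left reversible. The Klawe condition makes $S/{\cong}$ left cancellative, so $S/{\cong}$ embeds in a group. A finite cancellative monoid is a group, so $S/{\cong}$ is infinite by Lemma~\ref{lem:finite}. Now apply Theorem~\ref{thm:group}.
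\end{proof}

\begin{theorem}\label{thm:right}
A non-amenable right reversible semigroup $S$ is paradoxical.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:notrev} and Theorem~\ref{thm:group}, we may assume that $S$ is left reversible and that all its homomorphisms to groups have finite image.

Write $u\equiv v$ if $aub=avb$ for some $a,b\in S$. Such an equation persists when $a$ is replaced by an element of $Sa$ and $b$ by an element of $bS$. Since $S$ is reversible on both sides, finitely many instances of $\equiv$ can therefore be witnessed by the same pair $(a,b)$. In particular, $\equiv$ is transitive. It is also compatible with multiplication: if $aub=avb$ and $s\in S$, choose $a'$ with $a's\in Sa$ and $b'$ with $sb'\in bS$ to see that $su\equiv sv$ and $us\equiv vs$. The quotient $S/{\equiv}$ is cancellative and left reversible, so it embeds in a group. By our assumption it is finite, say of order $d$.

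Let $q$ be as in Lemma~\ref{lem:local}, and let $K$ correspond to $p=2qd$. By the previous paragraph there are $a,b\in S$ with $|aKb|\leq d$. Given $D\subset S$, put $C=a^{-1}D$. Then $[C]=[D]$ and
\[
 [K^{-1}C]=[b^{-1}(K^{-1}C)]=[(aKb)^{-1}D]\leq d[D].
\]
Consequently
\begin{equation}\label{eq:uniform}
 2qd\,[D]\leq qd\,[D]\qquad\text{for all }D\subset S .
\end{equation}
It remains to find $D$ with $qd\,[D]=[S]$.

We claim that there is $z\in S$ such that $z^ix\neq z^jx$ for all $x\in S$ and all $i<j$. If not, right cancellation in $S/{\cong}$ shows that every element of this quotient has a positive power equal to $1$. Then $S/{\cong}$ is a group, finite by our assumption, and this contradicts Lemma~\ref{lem:finite}.

Declare $x$ and $y$ equivalent if $z^ix=z^jy$ for some $i,j\in\N$, and choose a point $x_0$ in each class. If $z^ix=z^jx_0$, put $\ell(x)=j-i$. This is well defined by the choice of $z$, and $\ell(zx)=\ell(x)+1$. Let $D$ be the set of $x$ such that $qd$ divides $\ell(x)$. The sets $(z^j)^{-1}D$, $0\leq j<qd$, partition $S$, so $[S]=qd\,[D]$. By \eqref{eq:uniform} we have $2[S]\leq[S]$, and Corollary~\ref{cor:criterion} applies.
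\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\section{Semigroups, C$^*$-algebras and traces}\label{sec:cstar}

In this section we translate the alternative into operator algebras. Left translations need not define bounded operators on $\ell^2(S)$, but they always define endomorphisms of $\ell^\infty(S)$, and this is all that we use.

\begin{definition}\label{def:U}
Let $\U_S$ be the universal unital C$^*$-algebra generated by a unital $*$-homomorphism $\rho\colon\ell^\infty(S)\to\U_S$ and unitaries $u_s$, $s\in S$, such that
\[
 u_s^*\rho(f)u_s=\rho(f\cdot s),\qquad f\in\ell^\infty(S),\ s\in S .
\]
\end{definition}

No multiplicative relations are imposed on the unitaries. If $S$ is a group, sending $u_s$ to the left translation operator by $s$ maps $\U_S$ onto the uniform Roe algebra. The algebra $\U_S$ may be zero; by convention the zero algebra is properly infinite and has no tracial state.

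\begin{theorem}\label{thm:cstar}
For a semigroup $S$ the following conditions are equivalent:
\begin{enumerate}
\item $S$ is amenable.
\item $\U_S$ has a tracial state.
\item $M_k(\U_S)$ is not properly infinite for any $k\geq1$.
\item $[1]\neq0$ in $K_0(\U_S)$.
\end{enumerate}
Moreover, if $S$ is paradoxical, then $\U_S$ is properly infinite.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). Let $\mu$ be an invariant measure. Consider the directed set of pairs $\lambda=(K,\mathcal P)$, where $K\subset S$ is finite and $\mathcal P$ is a finite partition of $S$. Given $\lambda$, let $\mathcal Q$ be the partition into nonempty sets generated by all $A$ and $s^{-1}A$, with $A\in\mathcal P$ and $s\in K$. The system
\[
 \sum_{Q\in\mathcal Q}t_Q=1,\qquad\sum_{Q\subset A}t_Q=\sum_{Q\subset s^{-1}A}t_Q\quad(A\in\mathcal P,\ s\in K)
\]
has the nonnegative solution $t_Q=\mu(Q)$. Its coefficients are rational, so it has a nonnegative rational solution. Clearing denominators, we find points $x_1,\dots,x_N\in S$, possibly repeated, such that
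\[
 |\{i\mid x_i\in A\}|=|\{i\mid sx_i\in A\}|,\qquad A\in\mathcal P,\ s\in K .
\]
For $s\in K$ choose a permutation $\sigma_s$ such that $x_{\sigma_s(i)}$ and $sx_i$ lie in the same member of $\mathcal P$ for all $i$. For $s\notin K$ let $\sigma_s$ be the identity. Define matrices in $M_N(\mathbb C)$ by
\[
 \rho_\lambda(f)e_i=f(x_i)e_i\qquad\text{and}\qquad u_{s,\lambda}e_i=e_{\sigma_s(i)} .
\]
Then $u_{s,\lambda}^*\rho_\lambda(f)u_{s,\lambda}=\rho_\lambda(f\cdot s)$ whenever $s\in K$ and $f$ is constant on the members of $\mathcal P$. Functions with finite range are dense in $\ell^\infty(S)$. Hence these data define a unital $*$-homomorphism from $\U_S$ to the norm ultraproduct of the matrix algebras along a cofinal ultrafilter. The limit of the normalized traces gives a tracial state on $\U_S$.

(2) $\Rightarrow$ (3), (4). A tracial state excludes proper infiniteness of $M_k(\U_S)$, and it induces a homomorphism $K_0(\U_S)\to\mathbb R$ taking $[1]$ to $1$.

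(3) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1). The projections $\rho(1_A)$ and $\rho(1_{s^{-1}A})$ are unitarily equivalent. Hence $[A]\mapsto[\rho(1_A)]$ defines a homomorphism from $\Typ(S)$ to the Murray--von Neumann semigroup of $\U_S$. If $S$ is not amenable, then Theorem~\ref{thm:stable} gives $(q+1)[1]=q[1]$ in this semigroup for some $q\geq1$. Thus $[1]=0$ in $K_0(\U_S)$. We also have $2q[1]=q[1]$, so $M_q(\U_S)$ is properly infinite.

If $S$ is paradoxical we may take $q=1$, which proves the last statement.
\end{proof}

Theorem~\ref{thmB} follows from Theorems~\ref{thmA}, \ref{thm:stable} and~\ref{thm:cstar}. The equivalence of (1) and (4) above is a semigroup counterpart of the Block--Weinberger criterion \cite{BW92}.

\section{Actions without the alternative}\label{sec:action}

In this last section we prove Theorem~\ref{thmC}. Fix $q\geq1$, put $n=2q+3$, and let $F$ be the free monoid on $s_1,\dots,s_n$.

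We call a subset of $\{1,\dots,n\}$ with $q+2$ elements a \emph{color}. Suppose that each point $x$ of some set has a color $\tau(x)$. A tuple $(c_1,\dots,c_n)$ of points is \emph{admissible} if
\[
 |\{i\mid i\in\tau(c_i)\}|\leq q+1 .
\]

\begin{lemma}\label{lem:X}
There is a countable colored set $X$ with an action of $F$ such that:
\begin{enumerate}
\item[(i)] Every color occurs, and $(s_1x,\dots,s_nx)$ is admissible for all $x\in X$.
\item[(ii)] For every admissible tuple $(c_1,\dots,c_n)$ in $X$ and every color $\sigma$, there is $x\in X$ with $\tau(x)=\sigma$ and $s_ix=c_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_0$ be the set of colors, with $\tau(x)=x$. Let $s_i$ send all of $X_0$ to a fixed color not containing $i$. Given $X_j$, form $X_{j+1}$ by adding one new point $x$ for each color $\sigma$ and each admissible tuple $(c_1,\dots,c_n)$ in $X_j$, with $\tau(x)=\sigma$ and $s_ix=c_i$. Then $X=\bigcup_jX_j$ satisfies (i) and (ii).
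\end{proof}

For a tuple $f=(f_1,\dots,f_n)$ of bounded functions $X\to\Z$ put
\[
 \partial f=\sum_{i=1}^n(f_i\cdot s_i-f_i),\qquad d_i(f)=\max_{x\in X}f_i(x)-\max_{x:\,i\notin\tau(x)}f_i(x).
\]
Each $d_i(f)$ is a nonnegative integer depending only on $f_i$. The following estimate is the key point. It compares the values of $f$ at a point with the largest values available at its images.

\begin{lemma}\label{lem:barrier}
Let $I\subset\{1,\dots,n\}$ have at most $q+1$ elements, and let $\sigma$ be a color. Then there is $x\in X$ such that
\[
 \partial f(x)\geq\sum_{i\in I}d_i(f)-\sum_{i\in\sigma}d_i(f).
\]
\end{lemma}
\begin{proof}
Put $a_i=\max\{f_i(x)\mid i\notin\tau(x)\}$. For $i\in I$ choose $c_i$ with $f_i(c_i)=a_i+d_i(f)$. For $i\notin I$ choose $c_i$ with $i\notin\tau(c_i)$ and $f_i(c_i)=a_i$. The tuple $(c_1,\dots,c_n)$ is admissible. Let $x$ be the point of color $\sigma$ given by Lemma~\ref{lem:X}(ii). Then
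\[
 \sum_if_i(s_ix)=\sum_ia_i+\sum_{i\in I}d_i(f)\qquad\text{and}\qquad\sum_if_i(x)\leq\sum_ia_i+\sum_{i\in\sigma}d_i(f).
\]
Subtracting gives the result.
\end{proof}

\begin{theorem}\label{thm:action}
In $\Typ(X)$ we have $(q+2)[X]\leq(q+1)[X]$ and $(q+1)[X]\not\leq q[X]$. In particular, $X$ has no invariant measure and is not paradoxical.
\end{theorem}
\begin{proof}
Let $A_i=\{x\mid i\in\tau(x)\}$. Then $\sum_i1_{A_i}=(q+2)\one$, while $\sum_i1_{A_i}\cdot s_i\leq(q+1)\one$ by admissibility. This proves the first inequality, and it rules out an invariant measure.

Suppose that $(q+1)[X]\leq q[X]$. The congruence defining $\Typ(X)$ is generated by the pairs $(g,g\cdot s_i)$. Hence there are $H_0,\dots,H_T\in B(X)$ with $H_0=q\one$ and $H_T\geq(q+1)\one$, such that each difference $H_{t+1}-H_t$ has the form $\pm(g\cdot s_i-g)$ for some $g\in B(X)$ and some $i$. We can therefore write
\[
 H_0-H_t=\partial f^t ,
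\]
where $f^0=0$ and the tuples $f^t$ and $f^{t+1}$ differ in at most one coordinate. Since $H_t\geq0$, we have
\begin{equation}\label{eq:path}
 \partial f^t\leq q\one\quad\text{for all }t,\qquad\text{and}\qquad\partial f^T\leq-\one .
\end{equation}

Let $N_t$ be the number of indices $i$ with $d_i(f^t)\neq0$. Then $N_0=0$ and $|N_{t+1}-N_t|\leq1$. If $N_T\leq q+1$, then there is a color $\sigma$ on which all $d_i(f^T)$ vanish. Lemma~\ref{lem:barrier}, with $I=\emptyset$, would give a point where $\partial f^T\geq0$, contradicting \eqref{eq:path}. Thus $N_T>q+1$, and so $N_t=q+1$ for some $t$.

For this $t$ let $I=\{i\mid d_i(f^t)\neq0\}$. The complement $\sigma$ of $I$ has $q+2$ elements, so it is a color. By Lemma~\ref{lem:barrier} there is $x$ with
\[
 \partial f^t(x)\geq\sum_{i\in I}d_i(f^t)\geq q+1,
\]
which again contradicts \eqref{eq:path}. Hence $(q+1)[X]\not\leq q[X]$.

Finally, a paradoxical decomposition would give $2[X]=[X]$, and therefore $(q+1)[X]=q[X]$.
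\end{proof}

\begin{remark}
Consider the action of $F\times\Z/k\Z$ on $X\times\Z/k\Z$ with $k\geq q+1$. The argument for (2) $\Rightarrow$ (3) in Theorem~\ref{thm:stable} shows that twice the class of this set is dominated by its class. So, for actions, a stabilization of the kind used in Theorem~\ref{thmB} cannot be omitted.
\end{remark}

We end with the two questions that our results leave open.
\begin{enumerate}
\item[\textbf{Q1:}] Is there a non-amenable semigroup that is not paradoxical? It would have to be left reversible and satisfy none of the hypotheses of Theorem~\ref{thmA}.
\item[\textbf{Q2:}] Can the phenomenon of Theorem~\ref{thm:action} occur for an action of a left reversible semigroup?
\end{enumerate}

\end{document}
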